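\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Ex}{\mathsf E}
\newcommand{\dom}{\operatorname{dom}}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator*{\argmin}{argmin}

\title[Exchangeability and submodularity: a short proof]{A short proof of the duality between exchangeability and submodularity, with applications to rejected quantities and deferred acceptance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galichon, Hsieh, and Sylvestre proved that convex conjugacy turns their Q-order into Veinott's strong set order, so that a closed proper convex function is exchangeable exactly when its conjugate is submodular. We give a short proof. The Q-order is a single inequality for a monotone operator, and this operator sorts the slopes of affine functions. Monotonicity gives one implication and one separating hyperplane gives the other. We also shorten the proof that monotone rejection characterizes exchangeability, and remove its assumption that the conjugate has a sublattice domain. The same separation lemma leads to a brief proof of their theorem on aggregate deferred acceptance.
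\end{abstract}

\maketitle

\section{Introduction}

Substitution between divisible goods can be described in prices or in quantities. In prices, it means that the indirect profit function is submodular. In quantities, it means that two production plans can trade part of their difference at no extra total cost. The main theorem of Galichon, Hsieh, and Sylvestre \cite{GHS}, henceforth GHS, says that these descriptions agree, with no assumption of smoothness or uniqueness. In its general form it compares two closed proper convex functions:
\begin{equation}\label{eq:intro}
f\leq_Q g\quad\Longleftrightarrow\quad g^*\leq_P f^*.
\end{equation}
Here $\leq_P$ is the strong set order extended to functions and $\leq_Q$ is an exchange order. A cost $c$ with $c\leq_Q c$ is called exchangeable.

There is also a description in terms of behavior. A producer with cost $c$ who faces prices $p$ and capacities $\bar q$ leaves some capacity unused. GHS show that, for exchangeable $c$, these rejected quantities rise with capacities and with the prices of other goods. They prove the converse when $\dom c^*$ is a sublattice, and they build a deferred-acceptance algorithm on the response to capacities.

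This paper simplifies the theory in three places.

\begin{itemize}
\item First, we prove \eqref{eq:intro} by looking at affine minorants. With $F(x,y)=f(x)+g(y)$, the left side reads $\Ex F\leq F$ for a monotone operator $\Ex$. The right side reads $\Ex\ell\leq F$ for every affine $\ell\leq F$. The first statement visibly implies the second, and a separating hyperplane gives the converse.

\item Second, we recover submodularity from rejection behavior by adding a small quadratic term to the cost. The indirect profit becomes finite and differentiable everywhere, so its domain drops out of the argument, and the sublattice assumption goes with it. The response to prices alone, or to capacities alone, turns out to be enough.

\item Third, we prove the deferred-acceptance theorem from the same separation lemma and a single passage to the limit.
\end{itemize}

The closest earlier arguments are those of GHS and of L\'eger and Sylvestre \cite{LS}, who extend \eqref{eq:intro} to Banach lattices. For set functions, Murota \cite{Murota} had derived a multiple exchange property from Fenchel-type duality and submodularity of the conjugate. Our second argument borrows from nonlinear semigroup theory the link between submodularity and order-preserving resolvents \cite{Barthelemy,CG}. Section~\ref{sec:links} says which ingredients are taken from these works.

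Section~\ref{sec:cs} states the comparative-statics theorems and compares the proofs. Section~\ref{sec:da} states the matching theorem, and Section~\ref{sec:end} concludes. Complete proofs are in Appendices~\ref{app:cs} and~\ref{app:da}. They assume no result of GHS, and the proof of \eqref{eq:intro} is contained in Sections~\ref{app:sep} and~\ref{app:duality}.

\section{Comparative statics under dual submodularity}\label{sec:cs}

\subsection{Definitions and main results}

\subsubsection{The two orders}

We keep the notation of GHS. The set $\Z$ is finite, $\R^\Z$ carries the coordinatewise order, $x^\pm=(\pm x)\vee0$, and $[a,b]=\{d:a\leq d\leq b\}$. The class $\Gamma_0(\R^\Z)$ consists of the convex lower semicontinuous functions $f:\R^\Z\to\R\cup\{+\infty\}$ for which $\dom f=\{f<+\infty\}$ is nonempty. The conjugate of $f$ is $f^*(p)=\sup_q\{p^\top q-f(q)\}$.

\begin{definition}[P-order and Q-order]
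Let $f,g:\R^\Z\to\R\cup\{+\infty\}$. The relation $f\leq_Pg$ means that
\[
f(p\wedge p')+g(p\vee p')\leq f(p)+g(p')\qquad\text{for all }p,p'.
\]
The relation $f\leq_Qg$ means that, whenever $x\in\dom f$, $y\in\dom g$, and $\delta_1\in[0,(x-y)^+]$, some $\delta_2\in[0,(x-y)^-]$ satisfies
\[
f(x-\delta_1+\delta_2)+g(y+\delta_1-\delta_2)\leq f(x)+g(y).
\]
The function $f$ is \emph{submodular} if $f\leq_Pf$ and \emph{exchangeable} if $f\leq_Qf$. Sets are compared through their indicators, which equal $0$ on the set and $+\infty$ off it.
\end{definition}

\begin{theorem}[duality; Theorems 2.1 and 2.3 of GHS]\label{thm:duality}
For $f,g\in\Gamma_0(\R^\Z)$,
\[
f\leq_Qg\quad\Longleftrightarrow\quad g^*\leq_Pf^*.
\]
In particular, $c\in\Gamma_0(\R^\Z)$ is exchangeable if and only if $c^*$ is submodular.
\end{theorem}

\subsubsection{Responses to prices and capacities}

Given a cost $c$, the optimal plans and the rejected quantities are
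\[
\mathcal Q(p,\bar q)=\argmax_{q\leq\bar q}\{p^\top q-c(q)\},
\qquad
\mathcal R(p,\bar q)=\bar q-\mathcal Q(p,\bar q).
\]
Call $\bar q$ \emph{feasible} if it lies above some point of $\dom c$. Put $I(p,p')=\{i:p_i=p_i'\}$, and let $\Pi_I$ be the projection onto the coordinates in $I$.

\begin{theorem}[rejected quantities]\label{thm:rejection}
For every $c\in\Gamma_0(\R^\Z)$, the following are equivalent:
\begin{enumerate}
\item[1.] $c$ is exchangeable;
\item[2.] $c^*$ is submodular;
\item[3.] for all $p\leq p'$ and all feasible $\bar q\leq\bar q'$,
\[
\Pi_{I(p,p')}\mathcal R(p,\bar q)\leq_Q\Pi_{I(p,p')}\mathcal R(p',\bar q');
\]
\item[4.] item 3 holds whenever $\bar q=\bar q'$ (price response);
\item[5.] item 3 holds whenever $p=p'$ (capacity response).
\end{enumerate}
\end{theorem}

Theorem 2.4 of GHS is the equivalence of items 1--3 when $\dom c^*$ is a sublattice. Since a submodular function has a sublattice domain, that hypothesis now follows from any one of the five items.

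\subsection{Examples}

\subsubsection{Linear costs}
Let $f(x)=a^\top x$ and $g(y)=b^\top y$. An exchange alters total cost by $(b-a)^\top(\delta_1-\delta_2)$. If $\delta_1$ is as expensive as possible and $\delta_2$ as cheap as possible, total cost becomes $(a\vee b)^\top x+(a\wedge b)^\top y$. Thus $f\leq_Qg$ exactly when $a\geq b$, which explains why $f$ and $g$ trade places in \eqref{eq:intro}. This example is the only computation in the proof of Theorem~\ref{thm:duality}.

\subsubsection{Fixed proportions}
Let $c$ be the indicator of the line $q_1=q_2$ in $\R^2$. Then $\dom c^*$ is the line $p_1+p_2=0$, which is not a sublattice, so the converse of GHS does not apply. By Theorem~\ref{thm:rejection}, rejection cannot be monotone. Indeed, at $p=(1,1)$, raising capacity from $(0,1)$ to $(1,1)$ lowers the rejection from $(0,1)$ to $(0,0)$.

\subsection{Links with existing proofs}\label{sec:links}

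\subsubsection{The duality theorem}
GHS prove the two implications by different methods. For the forward one, they build a transfer from the two price vectors and check an inequality coordinate by coordinate. For the reverse one, they combine Sion's minimax theorem with the Fenchel--Moreau theorem and then optimize a linear function over both transfers. That last optimization is our identity \eqref{eq:sort}, which we therefore owe to them. L\'eger and Sylvestre \cite[Section 2.4]{LS} also base both implications on a property of the duality pairing.

Our contribution is to read the P-order as a statement about affine minorants. The forward implication then takes one line, and the reverse needs only that a box disjoint from an epigraph can be separated from it. No minimax theorem or biconjugate is used.

\subsubsection{Rejected quantities}
The implication from item 1 to item 3 is already elementary in GHS, and we repeat their argument for completeness. For the converse, they select subgradients on the relative interior of $\dom c^*$, integrate one-sided derivatives along two segments, and extend the inequality to the boundary. The sublattice hypothesis keeps those segments in the domain. Related characterizations of submodular indirect objectives are in \cite[Theorem 10]{AM} and \cite{GSV}.

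We integrate along the same segments, but we do so for the Moreau envelope \cite{Moreau} of $c^*$, which is continuously differentiable on all of $\R^\Z$. That an order-preserving resolvent corresponds to a submodular function is known \cite{Barthelemy,CG}; see also \cite[Proposition 2.6]{SZ}. We prove the direction we need. The new step is that either rejection response forces the resolvent to preserve order.

\section{Aggregate equilibrium and deferred acceptance}\label{sec:da}

\subsection{Aggregate equilibrium matching}

The model is that of GHS. Let $\E$ be the finite set of pairs of types. A \emph{welfare function} is a convex $G:\R^\E\to\R$ such that $\dom G^*$ is a compact subset of $\R_+^\E$ containing $0$. Fix utilities $\alpha\in\R^\E$. For waiting times $\tau\in[0,+\infty]^\E$, with the convention $0\cdot\infty=0$, put
\begin{equation}\label{eq:G}
G(\alpha-\tau)=\max_{\mu\in\dom G^*}\{\alpha^\top\mu-G^*(\mu)-\tau^\top\mu\},
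\end{equation}
and let $C^G(\alpha-\tau)$ be the set of maximizers. For finite $\tau$, \eqref{eq:G} is the identity $G=G^{**}$, valid for closed proper convex functions \cite[Theorem 12.2]{Rock}. For $\bar\mu\in\R_+^\E$, let $\mathcal Q^G(\alpha,\bar\mu)$ be the set of optimal plans for the cost $G^*$, and let
\[
T^G(\alpha,\bar\mu)=\argmin_{\tau\in[0,+\infty]^\E}\{G(\alpha-\tau)+\tau^\top\bar\mu\}.
\]
The other side of the market has a welfare function $H$ and utilities $\gamma\in\R^\E$. For $\tau^\alpha,\tau^\gamma\in[0,+\infty]^\E$, the triple $(\mu,\alpha-\tau^\alpha,\gamma-\tau^\gamma)$ is an \emph{aggregate equilibrium matching} if
\[
\mu\in C^G(\alpha-\tau^\alpha)\cap C^H(\gamma-\tau^\gamma)
\qquad\text{and}\qquad
\tau^\alpha\wedge\tau^\gamma=0.
\]

\subsection{The algorithm and its convergence}

Let $n^G,n^H\in\R^\E$ be upper bounds for $\dom G^*$ and $\dom H^*$. Starting from $\mu^{A,0}=n^G\wedge n^H$ and $\mu^{T,-1}=0$, round $k\geq0$ determines proposals, tentative acceptances, and remaining availability by
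\begin{align*}
\mu^{P,k}&\in\argmax_{\mu^{T,k-1}\leq\mu\leq\mu^{A,k}}\{\alpha^\top\mu-G^*(\mu)\},\\
\mu^{T,k}&\in\mathcal Q^H(\gamma,\mu^{P,k}),\\
\mu^{A,k+1}&=\mu^{A,k}-\mu^{P,k}+\mu^{T,k}.
\end{align*}
Let $\tau^{P,k}=\inf T^G(\alpha,\mu^{A,k})$ and $\tau^{T,k}=\inf T^H(\gamma,\mu^{P,k})$, coordinatewise.

\begin{theorem}[Theorem 3.1 of GHS]\label{thm:da}
Suppose that the welfare functions $G$ and $H$ are submodular. However the maximizers are selected:
\begin{enumerate}
\item[1.] every round can be carried out;
\item[2.] $(\mu^{A,k})$ is nonincreasing and converges;
\item[3.] $\tau^{P,k}\uparrow\tau^P$ and $\tau^{T,k}\downarrow\tau^T$ for some $\tau^P,\tau^T\in[0,+\infty]^\E$;
\item[4.] $(\mu^{P,k})$ has a cluster point, and $\mu^{P,k}-\mu^{T,k}\to0$;
\item[5.] for each cluster point $\mu$, the triple $(\mu,\alpha-\tau^\alpha,\gamma-\tau^\gamma)$ is an aggregate equilibrium matching, where $\tau^\alpha$ is $\tau^P$ reset to zero on $\{i:\mu_i=n_i^G\}$ and $\tau^\gamma$ is $\tau^T$ reset to zero on $\{i:\mu_i=n_i^H\}$.
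\end{enumerate}
\end{theorem}

Our proof follows the outline of GHS, with two changes. Strong duality comes from the separation lemma already used for Theorem~\ref{thm:duality}. Limits are taken in the relation $\mu\in C^G(\alpha-\tau)$, which involves no capacity, so their three results on how $\mathcal Q^G$ and $T^G$ behave along converging capacities are not needed.

\section{Discussion and conclusion}\label{sec:end}

The duality between the two orders is already visible for linear costs, where the worst transfer followed by the best compensation sorts the two price vectors. Separation carries this fact to all closed proper convex costs. Theorem~\ref{thm:rejection} adds that dual submodularity is exactly the condition under which rejection is Q-monotone in capacities at all prices, which is the property that keeps aggregate deferred acceptance running.

\appendix

\section{Proofs of the comparative-statics theorems}\label{app:cs}

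We use three textbook facts of finite-dimensional convex analysis. Theorem~\ref{thm:duality} needs only the first two.
\begin{enumerate}
\item[(F1)] Two disjoint nonempty convex sets, one closed and the other compact, are strictly separated by a hyperplane \cite[Corollary 11.4.2]{Rock}.
\item[(F2)] A proper convex function has an affine minorant \cite[Corollary 12.1.2]{Rock}.
\item[(F3)] If $\varphi\in\Gamma_0(\R^\Z)$ and $q\mapsto z^\top q-\varphi(q)$ has a unique maximizer for every $z$, then $\varphi^*$ is continuously differentiable and $\nabla\varphi^*(z)$ is that maximizer \cite[Theorems 23.5, 25.1, and 25.5]{Rock}.
\end{enumerate}

\subsection{A separation lemma}\label{app:sep}

The following form of the separation theorem is standard.

\begin{lemma}\label{lem:sep}
Let $F\in\Gamma_0(\R^d)$ and $t\in\R$. If $F>t$ on a nonempty compact convex set $K$, then some affine $\ell\leq F$ satisfies $\ell>t$ on $K$.
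\end{lemma}

\begin{proof}
We may assume $t=0$. Separating $K\times\{0\}$ from the epigraph of $F$ gives an affine function $m$ and a number $s$ such that $m>0$ on $K$ and $m(w)\leq sr$ for all real $r\geq F(w)$. Letting $r\to\infty$ shows that $s\geq0$. Take an affine $\ell_0\leq F$, and $\varepsilon>0$ so small that $m+\varepsilon\ell_0>0$ on $K$. Then $\ell=(m+\varepsilon\ell_0)/(s+\varepsilon)$ has both properties.
\end{proof}

\subsection{Duality of the two orders}\label{app:duality}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
For a lower semicontinuous function $\Phi$ on $\R^\Z\times\R^\Z$, define
\[
(\Ex\Phi)(x,y)=\sup_{\delta_1\in[0,(x-y)^+]}\ \min_{\delta_2\in[0,(x-y)^-]}
\Phi(x-\delta_1+\delta_2,\ y+\delta_1-\delta_2).
\]
The operator $\Ex$ is monotone. With $F(x,y)=f(x)+g(y)$, the relation $f\leq_Qg$ says that
\begin{equation}\tag{Q}\label{eq:Q}
\Ex F\leq F.
\end{equation}
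An exchange alters the affine function $\ell(x,y)=a^\top x+b^\top y-k$ by $(b-a)^\top\delta_1-(b-a)^\top\delta_2$. The maximum of $(b-a)^\top\delta$ over a box $[0,v]$ is $v^\top(b-a)^+$, so
\begin{equation}\label{eq:sort}
(\Ex\ell)(x,y)=\ell(x,y)+(x-y)^\top(b-a)^+=(a\vee b)^\top x+(a\wedge b)^\top y-k.
\end{equation}
By the definition of the conjugate, $\ell\leq F$ means $k\geq f^*(a)+g^*(b)$, and $\Ex\ell\leq F$ means $k\geq f^*(a\vee b)+g^*(a\wedge b)$. Hence the relation $g^*\leq_Pf^*$ says that
\begin{equation}\tag{P}\label{eq:P}
\Ex\ell\leq F\quad\text{for every affine }\ell\leq F.
\end{equation}

If \eqref{eq:Q} holds and $\ell\leq F$, then $\Ex\ell\leq\Ex F\leq F$. This is \eqref{eq:P}.

If \eqref{eq:Q} fails at $(x,y)$, then $t=F(x,y)$ is finite and, for some $\delta_1\in[0,(x-y)^+]$, we have $F>t$ on the compact convex set
\[
K=\{(x-\delta_1+\delta_2,\ y+\delta_1-\delta_2):\delta_2\in[0,(x-y)^-]\}.
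\]
Lemma~\ref{lem:sep} gives an affine $\ell\leq F$ with $(\Ex\ell)(x,y)\geq\min_K\ell>F(x,y)$. So \eqref{eq:P} fails.
\end{proof}

\subsection{Rejected quantities}

We first record, as GHS do, that the Q-order implies the weak set order.

\begin{lemma}\label{lem:weak}
Let $M\leq_QM'$ be nonempty sets. Each point of $M$ lies below a point of $M'$, and each point of $M'$ lies above a point of $M$.
\end{lemma}

\begin{proof}
Given $r\in M$ and $r'\in M'$, exchange with $\delta_1=(r-r')^+$. Then $\delta=\delta_1-\delta_2\geq r-r'$, so $r'+\delta\in M'$ lies above $r$, and $r-\delta\in M$ lies below $r'$.
\end{proof}

Say that $x$ is a \emph{supply at $p$} if it maximizes $p^\top q-c(q)$ over all of $\R^\Z$.

\begin{lemma}\label{lem:compare}
Assume item 4 or item 5 of Theorem~\ref{thm:rejection}. Let $x$ and $x'$ be supplies at $p$ and $p'$, and suppose that $x_i<x_i'$ for every $i$ in $J=\{i:p_i>p_i'\}$. Then $J$ is empty.
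\end{lemma}

\begin{proof}
Put $\bar p=p\vee p'$ and $\bar q=x\vee x'$. Profit at prices $\bar p$ is
\[
[\,p'^\top q-c(q)\,]+q^\top(p-p')^+.
\]
Since $x'=\bar q$ on $J$, the plan $x'$ maximizes both terms over $q\leq\bar q$. So $x'$ is optimal, and every optimal plan maximizes the second term. Thus $\mathcal R(\bar p,\bar q)$ is nonempty and all its elements vanish on $J$. It suffices to show that one of them is strictly positive on $J$.

Under item 4, note that $\bar q-x\in\mathcal R(p,\bar q)$ is strictly positive on $J$, and that $J\subseteq I(p,\bar p)$. Lemma~\ref{lem:weak} gives the required element.

Under item 5, let $\hat q$ equal $x'$ on $J$ and $x$ elsewhere, so that $x\leq\hat q\leq\bar q$. The plan $x$ maximizes both $p^\top q-c(q)$ and $q^\top(p'-p)^+$ over $q\leq\hat q$. Hence $\hat q-x\in\mathcal R(\bar p,\hat q)$. This vector is strictly positive on $J$, and Lemma~\ref{lem:weak} applies again.
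\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rejection}]
Items 1 and 2 are equivalent by Theorem~\ref{thm:duality}, and item 3 contains items 4 and 5.

\emph{Each of items 4 and 5 implies item 2.} For $\lambda>0$, let
\[
h_\lambda(z)=\max_q\{z^\top q-c(q)-\tfrac\lambda2\|q\|^2\}.
\]
The objective is upper semicontinuous and strictly concave, and by (F2) it tends to $-\infty$ at infinity. It therefore has a unique maximizer $x$, and by (F3) $h_\lambda$ is continuously differentiable with $\nabla h_\lambda(z)=x$. Comparing $x$ with $x+t(q-x)$, using convexity of $c$, and letting $t\downarrow0$ shows that $x$ is a supply at $z-\lambda x$.

Let $z\leq z'$, with maximizers $x,x'$, and put $p=z-\lambda x$ and $p'=z'-\lambda x'$. If $p_i>p_i'$, then $x_i<x_i'$. So Lemma~\ref{lem:compare} gives $p\leq p'$, and hence
\begin{equation}\label{eq:Z}
\partial_ih_\lambda(z')\leq\partial_ih_\lambda(z)\qquad\text{whenever }z\leq z'\text{ and }z_i=z_i'.
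\end{equation}
Now fix $a,b$ and put $d=(a-b)^+$. The points $a\wedge b+td\leq b+td$ agree wherever $d_i>0$. By \eqref{eq:Z},
\begin{align*}
h_\lambda(a\vee b)-h_\lambda(b)&=\int_0^1d^\top\nabla h_\lambda(b+td)\,dt\\
&\leq\int_0^1d^\top\nabla h_\lambda(a\wedge b+td)\,dt=h_\lambda(a)-h_\lambda(a\wedge b).
\end{align*}
Thus $h_\lambda$ is submodular. Since $h_\lambda$ increases pointwise to $c^*$ as $\lambda\downarrow0$, so is $c^*$.

\emph{Item 1 implies item 3.} Let $q\in\mathcal Q(p,\bar q)$ and $q'\in\mathcal Q(p',\bar q')$ have rejections $r$ and $r'$, and let $\delta_1\in[0,(r-r')^+]$ vanish outside $I=I(p,p')$. Since $r-r'\leq q'-q$, we have $\delta_1\leq(q'-q)^+$. Exchangeability gives $\delta_2$ with $0\leq\delta_2\leq(q'-q)^-\leq(r-r')^-$ such that, for $\delta=\delta_1-\delta_2$,
\[
c(q'-\delta)+c(q+\delta)\leq c(q')+c(q).
\]
The plans $q+\delta$ and $q'-\delta$ respect their capacities, because $\delta_1\leq r$ and $\delta_2\leq r'$. Their total revenue exceeds the old one by $(p-p')^\top\delta=(p'-p)^\top\delta_2\geq0$. Total profit has not fallen, so both plans are optimal: $r-\delta\in\mathcal R(p,\bar q)$ and $r'+\delta\in\mathcal R(p',\bar q')$. Projecting onto $I$ gives item 3.
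\end{proof}

\section{Proof of the matching theorem}\label{app:da}

\subsection{Choices and multipliers}

Write $D=\dom G^*$, $u(\mu)=\alpha^\top\mu-G^*(\mu)$, and $W(\tau)=G(\alpha-\tau)$. The next lemma applies equally to $H$ and $\gamma$.

\begin{lemma}\label{lem:mult}
Let $G$ be a submodular welfare function and let $\bar\mu\geq0$.
\begin{enumerate}
\item[(a)] The set of pairs $(\mu,\tau)$ with $\mu\in C^G(\alpha-\tau)$ is closed.
\item[(b)] For $\mu\in D$ with $\mu\leq\bar\mu$, we have $\mu\in\mathcal Q^G(\alpha,\bar\mu)$ and $\tau\in T^G(\alpha,\bar\mu)$ if and only if $\mu\in C^G(\alpha-\tau)$ and $\tau^\top(\bar\mu-\mu)=0$.
\item[(c)] The set $T^G(\alpha,\bar\mu)$ has a least element, which is nonincreasing in $\bar\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the compact set $D\times[0,+\infty]^\E$, the function $u(\mu)-\tau^\top\mu$ is continuous in $\tau$. It is jointly upper semicontinuous, because $\tau^\top\mu=\sup_N(\tau\wedge N\mathbf 1)^\top\mu$. So each inequality $u(\mu)-\tau^\top\mu\geq u(\nu)-\tau^\top\nu$, for $\nu\in D$, defines a closed set. This proves (a).

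The same properties show that the maximum in \eqref{eq:G} is attained, and that $W\geq u(0)$ is finite and upper semicontinuous. As a supremum of continuous functions, $W$ is also lower semicontinuous. It is submodular for finite $\tau$, and therefore on $[0,+\infty]^\E$ by continuity.

(b) Let $v=\max_{[0,\bar\mu]}u$. For $\mu\in D$ with $\mu\leq\bar\mu$,
\begin{equation}\label{eq:weakduality}
u(\mu)\leq W(\tau)+\tau^\top\mu\leq W(\tau)+\tau^\top\bar\mu.
\end{equation}
Given $\varepsilon>0$, Lemma~\ref{lem:sep} applied to $-u$ gives an affine majorant $\nu\mapsto k+a^\top\nu$ of $u$ that is less than $v+\varepsilon$ on $[0,\bar\mu]$. Since $D\subseteq\R_+^\E$, we have $W(a^+)\leq k$, so $W(a^+)+\bar\mu^\top a^+<v+\varepsilon$. The infimum of the right side of \eqref{eq:weakduality} is therefore $v$. It follows that $\mu$ and $\tau$ are both optimal exactly when equality holds throughout \eqref{eq:weakduality}, which is (b).

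(c) This is Topkis's argument \cite{Topkis}. The multiplier sets are nonempty and compact, by continuity of $W$. Let $\bar\mu\leq\bar\mu'$, $\tau\in T^G(\alpha,\bar\mu)$, and $\tau'\in T^G(\alpha,\bar\mu')$. Adding the submodular inequality for $W$ to
\[
(\tau\vee\tau')^\top\bar\mu+(\tau\wedge\tau')^\top\bar\mu'\leq\tau^\top\bar\mu+\tau'^\top\bar\mu'
\]
shows that $\tau\wedge\tau'\in T^G(\alpha,\bar\mu')$. Taking $\bar\mu'=\bar\mu$, each multiplier set is closed under meets, so by compactness it has a least element. In general, the least element at $\bar\mu'$ is at most $\tau\wedge\tau'\leq\tau$.
\end{proof}

\subsection{Well-definedness, limits, and equilibrium}

\begin{proof}[Proof of Theorem~\ref{thm:da}]
\emph{Item 1.} We show by induction that $\mu^{A,k}\geq0$ and that $\mathcal Q^G(\alpha,\mu^{A,k})$ contains a point above $\mu^{T,k-1}$. This holds for $k=0$. If it holds for $k$, the admissible proposals are exactly those points. Hence $\mu^{P,k}$ exists and belongs to $\mathcal Q^G(\alpha,\mu^{A,k})$. By compactness $\mu^{T,k}$ exists, and $0\leq\mu^{T,k}\leq\mu^{A,k+1}\leq\mu^{A,k}$. Theorem~\ref{thm:rejection} for $c=G^*$ and Lemma~\ref{lem:weak} give $\nu\in\mathcal Q^G(\alpha,\mu^{A,k+1})$ with $\mu^{A,k+1}-\nu\leq\mu^{A,k}-\mu^{P,k}$. This says $\nu\geq\mu^{T,k}$.

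\emph{Items 2 and 4.} Availability is nonincreasing and nonnegative, so it converges, and its successive differences $\mu^{P,k}-\mu^{T,k}$ tend to $0$. The proposals lie in the compact set $D$.

\emph{Item 3.} By Lemma~\ref{lem:mult}(c), $\tau^{P,k}$ and $\tau^{T,k}$ are multipliers and $(\tau^{P,k})$ is nondecreasing. By Lemma~\ref{lem:mult}(b),
\begin{equation}\label{eq:kkt}
\begin{aligned}
\mu^{P,k}&\in C^G(\alpha-\tau^{P,k}),&\qquad(\tau^{P,k})^\top(\mu^{A,k}-\mu^{P,k})&=0,\\
\mu^{T,k}&\in C^H(\gamma-\tau^{T,k}),&(\tau^{T,k})^\top(\mu^{P,k}-\mu^{T,k})&=0.
\end{aligned}
\end{equation}
Part (b) at capacity $\mu^{T,k}$ now gives $\tau^{T,k}\in T^H(\gamma,\mu^{T,k})$. Since $\mu^{T,k}\leq\mu^{P,k+1}$, part (c) gives $\tau^{T,k+1}\leq\tau^{T,k}$. Both sequences are monotone, so they converge.

\emph{Item 5.} By \eqref{eq:kkt}, item 4, and Lemma~\ref{lem:mult}(a), we have $\mu\in C^G(\alpha-\tau^P)\cap C^H(\gamma-\tau^T)$. Write $\tau^P=\tau^\alpha+\sigma$, where $\sigma\geq0$ vanishes outside $\{i:\mu_i=n_i^G\}$. For $\nu\in D$,
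\[
u(\nu)-(\tau^P)^\top\nu\leq u(\mu)-(\tau^P)^\top\mu
\qquad\text{and}\qquad
\sigma^\top\nu\leq\sigma^\top\mu<+\infty,
\]
the last because $W(\tau^P)$ is finite. Adding the two gives $\mu\in C^G(\alpha-\tau^\alpha)$. In the same way, $\mu\in C^H(\gamma-\tau^\gamma)$.

Finally, suppose that $\tau_i^P>0$ and $\tau_i^T>0$. Then $\tau_i^{T,k}>0$ for every $k$, so by \eqref{eq:kkt} nothing is ever rejected in coordinate $i$, and $\mu_i^{A,k}=n_i^G\wedge n_i^H$ throughout. For large $k$ we also have $\tau_i^{P,k}>0$, so $\mu_i^{P,k}=\mu_i^{A,k}$. Hence $\mu_i=n_i^G\wedge n_i^H$, and at least one of the two waiting times has been reset to zero. Thus $\tau^\alpha\wedge\tau^\gamma=0$.
\end{proof}

\end{document}
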